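\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal B}
\newcommand{\expo}[1]{\mathsf{e}(#1)}
\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{A Short Proof of the Counting Lemma for Binary Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The counting lemma for graphs turns one homomorphic image of a graph $H$ in the reduced graph of a Szemer\'edi partition into many copies of $H$. Luo proved its analogue for simple binary matroids, using the equidistribution theory of nonclassical polynomials along systems of linear forms. We give a short proof of Luo's theorem, in full generality, that does not rely on this theory. The main term and the $L^2$ error are both controlled by one exponential sum estimate, which we prove by taking a maximal nonvanishing mixed derivative. As in the original proof, a theorem of Tao and Ziegler converts the rank hypothesis into a uniformity hypothesis. After that, the argument needs only the Cauchy--Schwarz inequality and the orthogonality of characters.
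\end{abstract}

\section{Introduction}

All matroids considered here are simple and binary: a \emph{matroid} $M$ of \emph{rank} $r(M)=n\geq1$ is a spanning set of nonzero vectors in $\FF_2^n$. A \emph{homomorphism} from a matroid $N$ to a set $R\subseteq\FF_2^n$ is a linear map $\iota:\FF_2^{r(N)}\to\FF_2^n$ with $\iota(N)\subseteq R$. When $\iota$ is injective, $\iota(N)$ is a \emph{copy} of $N$ in $R$.

As with graphs, one can look for copies of $N$ in a large matroid $M$ by first regularizing and then counting. The decomposition theorem of Bhattacharyya, Fischer, Hatami, Hatami and Lovett~\cite{BFHHL} partitions $\FF_2^n$ into the common level sets, or \emph{atoms}, of a few polynomials of high rank. It writes $1_M$ as the sum of a function constant on atoms, a Gowers uniform function, and an error that is small in $L^2$. The atoms on which $M$ is dense and the error is small make up the \emph{reduced matroid}. Luo's Counting Lemma~\cite[Thm~3.13]{Luo}, stated below as Theorem~\ref{thm:counting}, says that one homomorphism from $N$ to the reduced matroid forces many copies of $N$ in $M$. Luo deduced from it a removal lemma and the geometric Erd\H{o}s--Stone theorem, and it underlies later results on stability~\cite{LLNN} and on hereditary properties~\cite{GHNN}.

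The proof in~\cite{Luo} extends the one given for affine $N$ in~\cite{BFHHL}. It rests on the near-orthogonality and equidistribution theorems of Hatami, Hatami and Lovett~\cite{HHL}, which describe the distribution of high-rank polynomials along $N$ by means of groups of consistent values, one for each degree and depth. The delicate term is the $L^2$ error, which need not be small compared with the density of the configurations being counted. To bound it, Luo glues two copies of $N$ at an element, applies near-orthogonality to the glued matroid, and proves an identity between the sizes of the dependency sets of the two matroids.

Our proof replaces all of these steps by Lemma~\ref{lem:key}: if a phase built from the polynomials depends on some variable, then it is nearly orthogonal to every bounded function that does not depend on that variable. The lemma is proved directly in a few lines. We never have to decide which phases vanish, so the groups of consistent values are not needed. The $L^2$ error can serve as the bounded function, so no gluing is needed either. The only theorem we use without proof is that of Tao and Ziegler, that a single polynomial of high rank has small Gowers norm. It serves only to translate the hypothesis, as it does in~\cite[Prop~3.10]{Luo}.

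Several ideas come from earlier work. From~\cite{BFHHL,Luo} we keep the outline of discarding the uniform part, restricting by positivity to one tuple of atoms, and expanding in characters. Lemmas~\ref{lem:box} and~\ref{lem:neumann} are standard, and their proofs are included for completeness. The unweighted case of Lemma~\ref{lem:key} is essentially the binary case of the dichotomy in the near-orthogonality theorem of~\cite{HHL}, which was preceded by versions in high characteristic~\cite{HL} and for affine forms~\cite{BFHHL}. Isolating one polynomial by differencing is an idea used in~\cite{BFHHL,HHL}, and a weighted estimate of a similar kind for multilinear phases appears in~\cite[Lemma~5.4]{GW2}. What we add is a choice of derivative that requires no preliminary rewriting of the phase, and the use of the weight to handle the error.

Section~\ref{sec:reg} collects the definitions, and Section~\ref{sec:count} contains the statement and proof of the Counting Lemma.

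\section{Regularity and Counting}

Throughout, $V=\FF_2^n$, $\TT=\RR/\ZZ$, $\expo{t}=e^{2\pi it}$ and $[m]=\{1,\dots,m\}$. All averages are uniform. A complex-valued function is \emph{$1$-bounded} if its modulus is at most $1$ everywhere.

\subsection{Regularity on Matroids}\label{sec:reg}

\subsubsection{The Gowers norm and nonclassical polynomials}

For $h\in V$, $g:V\to\CC$ and $P:V\to\TT$, write $\Delta_hg(x)=g(x+h)\overline{g(x)}$ and $D_hP(x)=P(x+h)-P(x)$.

\begin{defn}
For $s\geq1$, the \emph{Gowers norm} $\|g\|_{U^s}\geq0$ is given by
\[
\|g\|_{U^s}^{2^s}=\E_{x,h_1,\dots,h_s}\Delta_{h_1}\cdots\Delta_{h_s}g(x).
\]
\end{defn}

The right side equals $\E_{h_1,\dots,h_{s-1}}|\E_x\Delta_{h_1}\cdots\Delta_{h_{s-1}}g(x)|^2$. It is therefore nonnegative, and Cauchy--Schwarz shows that $\|g\|_{U^s}$ is nondecreasing in $s$.

\begin{defn}
A function $P:V\to\TT$ is a \emph{(nonclassical) polynomial of degree at most $d$} if $D_{h_1}\cdots D_{h_{d+1}}P\equiv0$ for all $h_1,\dots,h_{d+1}\in V$. When $P(0)=0$, its \emph{depth} is the least $k\geq0$ such that $2^{k+1}P\equiv0$.
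\end{defn}

In characteristic two we have $D_xD_x=-2D_x$. So if $P(0)=0$ and $P$ has degree at most $d$, where $d\geq1$, then $0=D_x^{d+1}P(0)=(-2)^dP(x)$, and the depth of $P$ is at most $d-1$.

\subsubsection{Polynomial factors and rank}

\begin{defn}
Let $P_1,\dots,P_C$ be polynomials on $V$, normalized as in~\cite{Luo} to vanish at $0$, with depths $k_1,\dots,k_C$. They define a \emph{polynomial factor} $\cB$, whose \emph{atoms} are the nonempty fibers of the map $\cB(x)=(P_1(x),\dots,P_C(x))$. The factor has \emph{complexity} $|\cB|=C$, \emph{degree} $\max_i\deg P_i$, and \emph{order} $\|\cB\|=\prod_i2^{k_i+1}$.
\end{defn}

We write $\Gamma$ for the additive group of functions generated by $P_1,\dots,P_C$. If $\cB$ has degree at most $d$, where $d\geq1$, then
\begin{equation}\label{eq:order}
|\Gamma|\leq\|\cB\|\leq2^{dC}.
\end{equation}

\begin{defn}
Let $\rank_t(Q)$ be the least number of polynomials of degree at most $t-1$ of which $Q$ is a function, or $\infty$ if there is no such collection. For $r:\ZZ^+\to\ZZ^+$, the factor $\cB$ is \emph{$r$-regular} if
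\[
\rank_t\Big(\sum_i\lambda_iP_i\Big)>r(C),\qquad\text{where }t=\max_i\deg(\lambda_iP_i),
\]
for all integers $\lambda_1,\dots,\lambda_C$ such that $2^{k_i+1}\nmid\lambda_i$ for some $i$.
\end{defn}

The counting argument uses only the following property, which is slightly weaker than the one given the same name in~\cite{HHL,Luo}.

\begin{defn}\label{def:uniform}
For $\alpha>0$, the factor $\cB$ is \emph{$\alpha$-uniform} if $\|\expo{Q}\|_{U^s}\leq\alpha$ whenever $Q\in\Gamma$ and $1\leq s\leq\deg Q$.
\end{defn}

\begin{thm}[Tao, Ziegler, {\cite[Thm~1.20]{TZ}}]\label{thm:TZ}
For every integer $t\geq1$ and real $\alpha>0$ there is a positive integer $K(t,\alpha)$, independent of $n$, such that every polynomial $Q:V\to\TT$ of degree at most $t$ with $\|\expo{Q}\|_{U^t}\geq\alpha$ satisfies $\rank_t(Q)\leq K(t,\alpha)$.
\end{thm}

Consequently, an $r$-regular factor of degree at most $d$ and complexity $C$ is $\alpha$-uniform provided that
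\begin{equation}\label{eq:rank}
r(C)\geq\max_{t\in[d]}K(t,\alpha).
\end{equation}
Indeed, if $Q=\sum_i\lambda_iP_i$ and $1\leq s\leq\deg Q$, then $t=\max_i\deg(\lambda_iP_i)$ lies between $s$ and $d$, and $\rank_t(Q)>K(t,\alpha)$. Hence $\|\expo{Q}\|_{U^s}\leq\|\expo{Q}\|_{U^t}<\alpha$.

\subsubsection{Regular partitions}

Let $\E[g|\cB]$ denote the function obtained by averaging $g$ over each atom.

\begin{defn}
Let $d\geq1$, $\eta:\ZZ^+\to\RR^+$ and $r:\ZZ^+\to\ZZ^+$. An \emph{$(\eta,r,d)$-regular partition} of a matroid $M\subseteq V$ consists of an $r$-regular factor $\cB$ of degree at most $d$ and a decomposition $1_M=f_1+f_2+f_3$ in which
\begin{itemize}
\item[(i)] $f_1=\E[1_M|\cB]$;
\item[(ii)] $\|f_2\|_{U^{d+1}}\leq\eta(|\cB|)$;
\item[(iii)] $f_1+f_3$ takes values in $[0,1]$, and $f_2,f_3$ take values in $[-1,1]$.
\end{itemize}
\end{defn}

In applications, such a partition with $|\cB|$ bounded and $\|f_3\|_2$ small is supplied by~\cite[Thm~5.1]{BFHHL}. Here the partition is part of the hypothesis, so we do not need that theorem.

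\subsection{The Counting Lemma}\label{sec:count}

\begin{defn}[Reduced Matroid]
For a regular partition as above and $\varepsilon,\zeta>0$, the \emph{reduced matroid} $R_{\varepsilon,\zeta}$ is the union of the atoms on which $f_1\geq\zeta$ and $\E[f_3^2|\cB]\leq\varepsilon^2$.
\end{defn}

\begin{thm}[Counting Lemma, {\cite[Thm~3.13]{Luo}}]\label{thm:counting}
Fix a matroid $N$, a real $\zeta>0$ and a degree $d\geq|N|-2$. There are constants $\beta,\varepsilon_0>0$, a nonincreasing function $\eta:\ZZ^+\to\RR^+$ and nondecreasing functions $r,\nu:\ZZ^+\to\ZZ^+$ with the following property. Suppose that a matroid $M$ of rank $n$ has an $(\eta,r,d)$-regular partition with factor $\cB$, that $n\geq\nu(|\cB|)$, and that $N$ has a homomorphism to $R_{\varepsilon,\zeta}$ for some $0<\varepsilon\leq\varepsilon_0$. Then the number of copies of $N$ in $M$ is at least
\[
\beta\,\frac{(2^n)^{r(N)}}{\|\cB\|^{|N|}}.
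\]
\end{thm}

We will count only the linear maps that send each element of $N$ to the same atom as the given homomorphism does. Two facts about these maps are needed: there are many of them, and the image of each element is close to uniformly distributed in its atom. Both are proved in Lemma~\ref{lem:atoms}.

A vector $L=(c_1,\dots,c_\ell)\in\FF_2^\ell$ defines a \emph{linear form} $L(X)=\sum_kc_kx_k$ in $X=(x_1,\dots,x_\ell)\in V^\ell$. Thus every form is a subset sum $x_S=\sum_{k\in S}x_k$ for some $S\subseteq[\ell]$. We identify $X$ with the linear map $L\mapsto L(X)$ from $\FF_2^\ell$ to $V$.

Given increments $H=(h_1,\dots,h_\ell)\in V^\ell$, let $\partial_k$ apply $D_{h_k}$ in the variable $x_k$, and let $\partial_k^\times$ apply $\Delta_{h_k}$ in that variable. Operators in different variables commute, and we put $\partial_S=\prod_{k\in S}\partial_k$ and $\partial_S^\times=\prod_{k\in S}\partial_k^\times$. Note that $\partial_S^\times\expo{\Phi}=\expo{\partial_S\Phi}$ for any $\Phi:V^\ell\to\TT$.

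We begin with two standard consequences of Cauchy--Schwarz; see~\cite[Appendix~B]{GT} and~\cite[Thm~2.3]{GW1}.

\begin{lem}[Box Inequality]\label{lem:box}
Let $F:V^\ell\to\CC$ and $\emptyset\neq S\subseteq[\ell]$. For each $k\in S$, let $u_k$ be a $1$-bounded function on $V^\ell$ that does not depend on $x_k$. Then
\[
\Big|\E_XF(X)\prod_{k\in S}u_k(X)\Big|^{2^{|S|}}\leq\E_{X,H}\partial_S^\times F(X).
\]
\end{lem}

\begin{proof}
Pick $k\in S$, and put $T=S\setminus\{k\}$ and $G=F\prod_{i\in T}u_i$. By Cauchy--Schwarz,
\[
\Big|\E_Xu_kG\Big|^2\leq\E_X\Big|\E_{x_k}G\Big|^2=\E_{h_k}\E_X\,(\partial_k^\times F)\prod_{i\in T}\partial_k^\times u_i.
\]
If $T$ is empty, we are done. Otherwise raise both sides to the power $2^{|T|}$, bring the power inside $\E_{h_k}$ by convexity of $z\mapsto|z|^{2^{|T|}}$, and apply induction for each $h_k$. This is allowed because $\partial_k^\times u_i$ is $1$-bounded and does not depend on $x_i$.
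\end{proof}

\begin{lem}[Generalized von Neumann Inequality]\label{lem:neumann}
Let $L_1,\dots,L_m$ be distinct nonzero linear forms, let $g_1,\dots,g_m$ be $1$-bounded functions on $V$, and let $s\geq\max(1,m-1)$. Then
\[
\Big|\E_X\prod_{j=1}^mg_j(L_j(X))\Big|\leq\min_j\|g_j\|_{U^s}.
\]
\end{lem}

\begin{proof}
By symmetry it suffices to obtain the bound $\|g_m\|_{U^s}$. Any two of the forms are linearly independent, so there are $a_1,\dots,a_s\in\FF_2^\ell$ with $L_m\cdot a_k=1$ for all $k$ and $L_k\cdot a_k=0$ for $k<m$. Replace each $x_i$ by $x_i+\sum_ka_{k,i}y_k$ and average over $y_1,\dots,y_s\in V$ as well; the expectation is unchanged. For fixed $X$, the last factor is now $g_m(L_m(X)+y_1+\dots+y_s)$, and for $k<m$ the $k$th factor does not depend on $y_k$. Lemma~\ref{lem:box} bounds the modulus of the average over $y_1,\dots,y_s$ by $\|g_m\|_{U^s}$.
\end{proof}

The next lemma is the main step.

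\begin{lem}[Weighted Orthogonality]\label{lem:key}
Let $\cB$ be $\alpha$-uniform, let $L_1,\dots,L_m$ be linear forms, and for $Q_1,\dots,Q_m\in\Gamma$ put
\begin{equation}\label{eq:phase}
\Phi(X)=\sum_{j=1}^mQ_j(L_j(X)).
\end{equation}
If the function $\Phi$ depends on $x_i$, and $u$ is a $1$-bounded function on $V^\ell$ that does not depend on $x_i$, then $|\E_Xu(X)\expo{\Phi(X)}|\leq\alpha$.
\end{lem}

\begin{proof}
By assumption, $\partial_i\Phi$ is not identically zero as a function of $(X,H)$. Choose $S=\{k_1,\dots,k_s\}\subseteq[\ell]$ maximal under inclusion subject to $i\in S$ and $\partial_S\Phi\not\equiv0$. For $k\notin S$ we have $\partial_k\partial_S\Phi\equiv0$, which says that $\partial_S\Phi$ does not depend on $x_k$. We may therefore compute $\partial_S\Phi$ after setting $x_k=0$ for all $k\notin S$.

If $L_j$ omits a variable indexed by $S$, then $\partial_S$ annihilates the $j$th term of~\eqref{eq:phase}. Each remaining form has become $x_S$. Writing $Q\in\Gamma$ for the sum of the $Q_j$ attached to the remaining forms, we obtain
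\[
\partial_S\Phi(X)=(D_{h_{k_1}}\cdots D_{h_{k_s}}Q)(x_S)\qquad\text{for all }X,H.
\]
The left side is not identically zero, so $\deg Q\geq s$. Since $x_S$ is uniform on $V$, Lemma~\ref{lem:box} with $u_i=u$ and all other $u_k=1$ gives
\[
\Big|\E_Xu(X)\expo{\Phi(X)}\Big|^{2^s}\leq\E_{X,H}\expo{\partial_S\Phi(X)}=\|\expo{Q}\|_{U^s}^{2^s}\leq\alpha^{2^s}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:atoms}
Let $\cB$ be $\alpha$-uniform, let $L_1,\dots,L_m$ be nonzero linear forms, and fix $X_0\in V^\ell$. Put
\[
A=\{X\in V^\ell:\ \cB(L_j(X))=\cB(L_j(X_0))\text{ for all }j\in[m]\}.
\]
Then the following hold.
\begin{itemize}
\item[(a)] $\Pr[A]\geq\|\cB\|^{-m}-\alpha$.
\item[(b)] If $g$ is $1$-bounded and $\E[g|\cB]=0$, then $|\E_X1_A(X)g(L_j(X))|\leq\alpha$ for every $j\in[m]$.
\end{itemize}
\end{lem}

\begin{proof}
For $x,y\in V$, the map $Q\mapsto\expo{Q(x)-Q(y)}$ is a character of $\Gamma$, and it is trivial exactly when $\cB(x)=\cB(y)$. So, with $\Phi$ as in~\eqref{eq:phase},
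\begin{equation}\label{eq:expand}
1_A(X)=\E_{Q_1,\dots,Q_m\in\Gamma}\expo{\Phi(X)-\Phi(X_0)}.
\end{equation}

(a) Average~\eqref{eq:expand} over $X$. A tuple $(Q_1,\dots,Q_m)$ for which $\Phi$ is constant gives exactly $1$, and the zero tuple is of this kind. Any other tuple gives at most $\alpha$ in modulus, by Lemma~\ref{lem:key} with $u=1$. Hence $\Pr[A]\geq|\Gamma|^{-m}-\alpha\geq\|\cB\|^{-m}-\alpha$.

(b) After a change of basis in $\FF_2^\ell$, we may assume that $L_j(X)=x_1$. By~\eqref{eq:expand}, it suffices to show that $|\E_Xg(x_1)\expo{\Phi(X)}|\leq\alpha$ for every tuple. If $\Phi$ depends on some $x_i$ with $i\neq1$, this is Lemma~\ref{lem:key}. Otherwise $\Phi(X)=\Phi(x_1,0,\dots,0)$. Every form reduces to $x_1$ or to $0$ under this substitution, so $\Phi(X)$ is determined by the atom containing $x_1$. As $g$ has mean zero on each atom, the average vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
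Write $N=\{L_1,\dots,L_m\}\subseteq\FF_2^\ell$, where $m=|N|$ and $\ell=r(N)$. We may assume $\zeta\leq1$, as otherwise the reduced matroid is empty. Take
\begin{gather*}
\varepsilon_0=\frac{\zeta}{2m},\qquad
\beta=\frac{\zeta^m}{4\cdot2^{\ell^2}},\qquad
\eta(C)=\frac{\zeta^m2^{-dCm}}{8(m+1)},\\
r(C)=\max_{t\in[d],\,c\in[C]}K(t,\eta(c)),\qquad
\nu(C)=\ell+\lceil\log_2(1/\eta(C))\rceil.
\end{gather*}
Given $M$ and its partition, put $\alpha=\eta(|\cB|)$. Then $\|f_2\|_{U^{d+1}}\leq\alpha$ and $2^{\ell-n}\leq\alpha$, and $\cB$ is $\alpha$-uniform by~\eqref{eq:rank}.

First we remove $f_2$. Let $w=f_1+f_3=1_M-f_2$, which takes values in $[0,1]$. Replacing $1_M$ by $w$ in one factor at a time, and applying Lemma~\ref{lem:neumann} with $s=d+1$ to each difference, gives
\begin{equation}\label{eq:remove}
\E_X\prod_j1_M(L_j(X))\geq\E_X\prod_jw(L_j(X))-m\alpha.
\end{equation}

Next let $X_0$ be the given homomorphism from $N$ to $R_{\varepsilon,\zeta}$, and define $A$ as in Lemma~\ref{lem:atoms}. If $X\in A$, then every $L_j(X)$ lies in $R_{\varepsilon,\zeta}$. Hence $w(L_j(X))\geq\zeta(1-t_j)$, where $t_j=\min(1,|f_3(L_j(X))|/\zeta)$. Since $\prod_j(1-t_j)\geq1-\sum_jt_j$ and $w\geq0$, for every $X\in V^\ell$ we have
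\begin{equation}\label{eq:pointwise}
\prod_jw(L_j(X))\geq1_A(X)\Big(\zeta^m-\zeta^{m-1}\sum_j|f_3(L_j(X))|\Big).
\end{equation}
By Cauchy--Schwarz, $|f_3|$ has mean at most $\varepsilon$ on each atom of $R_{\varepsilon,\zeta}$. So Lemma~\ref{lem:atoms}(b), applied to the $1$-bounded function $g=|f_3|-\E\big[|f_3|\,\big|\,\cB\big]$, yields
\[
\E_X1_A(X)|f_3(L_j(X))|\leq\varepsilon\Pr[A]+\alpha\qquad\text{for each }j.
\]
Averaging~\eqref{eq:pointwise}, and then using $m\varepsilon\leq\zeta/2$ and Lemma~\ref{lem:atoms}(a), we get
\begin{equation}\label{eq:main}
\E_X\prod_jw(L_j(X))\geq\zeta^{m-1}(\zeta-m\varepsilon)\Pr[A]-m\alpha\geq\frac{\zeta^m}{2\|\cB\|^m}-(m+1)\alpha.
\end{equation}

Finally, a random $X$ sends each nonzero vector of $\FF_2^\ell$ to $0$ with probability $2^{-n}$, so it fails to be injective with probability at most $2^{\ell-n}\leq\alpha$. By~\eqref{eq:remove} and~\eqref{eq:main}, the probability that $X$ is injective and maps $N$ into $M$ is at least
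\[
\frac{\zeta^m}{2\|\cB\|^m}-(2m+2)\alpha\geq\frac{\zeta^m}{4\|\cB\|^m},
\]
where we used~\eqref{eq:order} and the choice of $\eta$. Since $N$ spans $\FF_2^\ell$, two injections that give the same copy of $N$ differ by an automorphism of $\FF_2^\ell$, and there are at most $2^{\ell^2}$ of these. Thus $M$ contains at least $\beta(2^n)^\ell/\|\cB\|^m$ copies of $N$.
\end{proof}

\begin{rem}
Regularity of $\cB$ was used only to obtain uniformity. The conclusion therefore holds with $\eta(|\cB|)$-uniformity in place of $r$-regularity, and in that form the proof uses no outside theorem and all its parameters are explicit. The tolerance $\varepsilon_0=\zeta/(2m)$ also improves on the value $\frac1{16}(\zeta/2)^m$ obtained in~\cite{Luo}.
\end{rem}

\section{Future Steps}

Lemma~\ref{lem:key} relies on every binary linear form being a subset sum. Over $\FF_p$ with $p$ odd, the forms that survive $\partial_S$ can have different coefficients on $S$, and their terms no longer merge into a single polynomial. It would be interesting to find an equally short argument for the homogeneous factors of~\cite{HHL} in that setting.

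Luo's approach to the critical threshold problem~\cite[Section~5]{Luo} calls for counting in a factor generated by the $P_i$ together with their derivatives in one direction, and the obstacle there is the regularity of that factor. Definition~\ref{def:uniform} depends only on the group $\Gamma$ and allows linear relations among its generators. We do not know whether this extra freedom helps with that problem.

\begin{thebibliography}{10}

\bibitem{BFHHL}
{\sc Bhattacharyya, A., Fischer, E., Hatami, H., Hatami, P., and Lovett, S.}
\newblock Every locally characterized affine-invariant property is testable.
\newblock In {\em Proceedings of the 45th Annual ACM Symposium on Theory of Computing\/} (2013), pp.~429--436. Full version: arXiv:1212.3849.

\bibitem{GW1}
{\sc Gowers, W.~T., and Wolf, J.}
\newblock The true complexity of a system of linear equations.
\newblock {\em Proc. Lond. Math. Soc. 100\/} (2010), 155--176.

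\bibitem{GW2}
{\sc Gowers, W.~T., and Wolf, J.}
\newblock Linear forms and higher-degree uniformity for functions on $\FF_p^n$.
\newblock {\em Geom. Funct. Anal. 21\/} (2011), 36--69.

\bibitem{GT}
{\sc Green, B., and Tao, T.}
\newblock Linear equations in primes.
\newblock {\em Ann. of Math. 171\/} (2010), 1753--1850.

\bibitem{GHNN}
{\sc Grosser, S., Hatami, H., Nelson, P., and Norin, S.}
\newblock Typical structure of hereditary properties of binary matroids.
\newblock {\em arXiv:2105.02278\/} (2021).

\bibitem{HHL}
{\sc Hatami, H., Hatami, P., and Lovett, S.}
\newblock General systems of linear forms: equidistribution and true complexity.
\newblock {\em Adv. Math. 292\/} (2016), 446--477.

\bibitem{HL}
{\sc Hatami, H., and Lovett, S.}
\newblock Higher-order Fourier analysis of $\FF_p^n$ and the complexity of systems of linear forms.
\newblock {\em arXiv:1011.4600\/} (2010).

\bibitem{LLNN}
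{\sc Liu, H., Luo, S., Nelson, P., and Nomoto, K.}
\newblock Stability and exact Tur\'an numbers for matroids.
\newblock {\em arXiv:1710.03815\/} (2017).

\bibitem{Luo}
{\sc Luo, S.}
\newblock A counting lemma for binary matroids and applications to extremal problems.
\newblock {\em arXiv:1610.09587\/} (2016; version of November 2018).

\bibitem{TZ}
{\sc Tao, T., and Ziegler, T.}
\newblock The inverse conjecture for the Gowers norm over finite fields in low characteristic.
\newblock {\em Ann. Comb. 16\/} (2012), 121--188. Numbering as in arXiv:1101.1469.

\end{thebibliography}

\end{document}
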